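\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Modular Space-time on Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Metastring theory replaces the target space of the bosonic string by a modular space-time, the torus dual to $\Lambda=\II_{1,25}\times\II_{1,25}$. The usual compactifications are supposed to emerge when this torus is squashed. We give a necessary and sufficient condition for the physical spectrum to converge in such a limit. At least four dimensions must become large, and the square of the squashing parameter must eventually be divisible by every integer. In exactly four dimensions the Leibniz series, restricted to the divisors of this square, must also tend to $\pi/4$. We deduce that every toroidal compactification with at least four large dimensions is a limit of shift orbifolds of the metastring, together with its spectrum, causal commutators and tree amplitudes. We also sharpen the uniqueness of $\Lambda$: in any other fully compact background at most $3/4$ of the allowed momenta are physical, and this constant is optimal. Finally, a covariant field of positive energy on modular space-time, free or interacting, cannot commute with itself on any open set of separations. Causality does hold at short distances, and for free metastring fields the error is at most the eleventh power of the distance.
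\end{abstract}

\section{Introduction}

A string theory is specified on the worldsheet, and the space-time in which the string moves has to be reconstructed from that specification. Freidel, Leigh and Minic \cite{FLM} undertook this reconstruction for the flat bosonic string with monodromies in all directions, time included. They found that the fields of this \emph{metastring} live on a compact cell in a doubled target, which they called \emph{modular space-time}. Their picture has three parts. The momentum lattice is unique, and equal to $\Lambda=\II_{1,25}\times\II_{1,25}$. The familiar backgrounds, with any number of non-compact directions, are recovered by squashing the cell, a process called \emph{extensification}. And the cell is conjectured to support a generalization of causality.

The same lattice had been singled out by Moore \cite{Moore} as the only toroidal background in which the closed string factorizes into two open strings. Moore also showed that the double Lorentz orbit of a generic lattice is dense in the space of all backgrounds. Later work developed modular spaces as polarizations of the Heisenberg algebra \cite{QSM}, and studied causality for metaparticles with continuous momenta \cite{Meta}. Recent accounts continue to rely on extensification, and on the view that modular time removes the difficulties with causality \cite{HM}.

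The limit described in \cite{FLM} concerns the set of all momenta, and so does Moore's density theorem. Physical states must also solve the Virasoro constraints. When time is compact these are Diophantine equations, and their solutions do not vary continuously with the background. A generic lattice has no non-zero physical momentum at all. A sequence of lattices can therefore converge to an ordinary compactification while losing all of its propagating states. To our knowledge it has not been shown that the physical spectrum survives extensification. In this paper we impose the constraints and obtain a sharp form of each of the three parts of the picture.

Our main result is the criterion (\ref{criterion}), which says exactly when squashing the cell by a factor $R\to\infty$ reproduces the physical spectrum of a compactification with $D$ large dimensions. It requires $D\geq4$, and it requires $R^2$ to tend to zero at every prime while it tends to infinity as a real number. For $D=4$ there is one further condition. From this we prove that every toroidal compactification with $D\geq 4$ is a limit of shift orbifolds of the metastring, with the metrics $\eta$ and $H$ of \cite{FLM} held fixed. The orbifolding cannot be omitted.

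The second result concerns uniqueness. The argument of \cite{FLM} applies the integrality implied by the mass-shell conditions to every vector of the lattice. This is an assumption, since the constraints only select a subset. We show that it is enough for more than three quarters of the allowed momenta to be physical, and that exactly three quarters is not enough.

The third result concerns causality. If causality means that fields commute on some open set of separations, of whatever shape, then it fails on $\Lambda$ and on all of its shift orbifolds. The proof uses only covariance and the spectrum condition, so it applies to interacting fields. Ordinary causality nevertheless emerges at distances small compared with the cell, with a power-law bound on the error.

The paper is organized as follows. In Section 2 we describe the flat backgrounds, prove the uniqueness result and state a formula that counts the states on a mass shell. Section 3 treats causality. In Section 4 we derive the criterion for extensification and recover the usual backgrounds. Section 5 discusses related work and what remains open. The counting formula is proved in the Appendix.

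\section{Flat Backgrounds and Their Physical States}

We write momenta as $P=(P_+,P_-)\in\R^{1,25}\oplus\R^{1,25}$, with mostly plus signature. The two metrics are fixed once and for all:
\be
\eta(P,P')=P_+\cdot P'_+-P_-\cdot P'_-,\qquad H(P,P')=P_+\cdot P'_++P_-\cdot P'_- .
\ee
A \emph{modular background} is a lattice $\Gamma$ that is even and self-dual for $\eta$. Its cell is the dual torus, and fields on the cell are expanded in the modes $e^{i(P_+\cdot X_++P_-\cdot X_-)}$ with $P\in\Gamma$. Up to the sign of $X_-$, these are the periodic fields of \cite{FLM}. A momentum is \emph{physical} at level $N=(N_+,N_-)$ if
\be\label{shell}
P_\pm^2=2(1-N_\pm),\qquad N_\pm\in\{0,1,2,\dots\}.
\ee
By the no-ghost theorem \cite{GT}, the number of states carried by a physical momentum with $P_\pm\neq0$ depends only on the level. It therefore suffices to count momenta.

We use the standard coordinates, in which $\II_{1,25}\subset\frac12\Z^{26}$. A modular background contained in $\Q^{52}$ will be called a \emph{shift orbifold} of the metastring. It is commensurable with $\Lambda$, and it arises by gauging the finite group $(\Gamma+\Lambda)/\Lambda$ of translations of the cell, in the manner of \cite{NSV}. Its chiral sublattices $\Gamma_+=\Gamma\cap(\R^{1,25}\oplus0)$ and $\Gamma_-=\Gamma\cap(0\oplus\R^{1,25})$ are commensurable with $\II_{1,25}$. In particular their null vectors span $\R^{1,25}$.

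\subsection{Uniqueness with a gap}

Call $P\in\Gamma$ \emph{allowed} if $P_+^2\leq2$ and $P_-^2\leq2$. Let $\varrho(\Gamma)$ be the limit, as $T\to\infty$, of the fraction of the allowed momenta in a Euclidean ball of radius $T$ that are physical. Since $\Gamma$ is even,
\be
\phi(P)\equiv\tfrac12P_+^2=\tfrac12P_-^2 \pmod 1 ,
\ee
and an allowed momentum is physical exactly when $\phi(P)=0$.

Suppose first that $P_+^2$ takes an irrational value on $\Gamma$. Choose a $\Q$-linear map $\R\to\Q$ that kills $1$ but not this value. Composing it with $P_+^2$ gives a non-zero quadratic form on $\Gamma$ that vanishes on all physical momenta. Such a form has $O(T^{51})$ zeros in the ball, while the number of allowed momenta grows like $T^{52}$. Hence $\varrho=0$.

Otherwise $\phi$ is periodic, and the quotient $G$ of $\Gamma$ by the periods of $\phi$ is finite. The allowed momenta are equidistributed in $G$, so $\varrho$ is the fraction of $G$ on which $\phi$ vanishes. If $G$ contains an element $u\neq0$, then
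\be
x\mapsto\phi(x+u)-\phi(x)=x_+\cdot u_++\phi(u)
\ee
is an affine map $G\to\R/\Z$ that is not identically zero. Its zero set is empty or a coset of a proper subgroup, so it is non-zero on at least half of $G$. Wherever it is non-zero, $\phi$ is non-zero at $x$ or at $x+u$. Therefore $\frac12\leq2(1-\varrho)$, that is, $\varrho\leq\frac34$.\footnote{The same averaging gives the minimum distance of the second-order Reed--Muller code.}

If $G$ is trivial then $\phi=0$, and $P_+\cdot P'_+\in\Z$ for all $P,P'\in\Gamma$. Self-duality gives $(P_+,0)\in\Gamma$. Thus $\Gamma$ is a sum of two even self-dual Lorentzian lattices, and each is isometric to $\II_{1,25}$ \cite{Serre}. This last step is the uniqueness argument of \cite{Moore,FLM}.

The value $\frac34$ is attained. Let $\mathsf D\subset\Z^{1,25}$ consist of the vectors with even coordinate sum, and take $\Gamma=\{(x,x')\in\mathsf D^*\oplus\mathsf D^*: x-x'\in\mathsf D\}$. The four classes of $\mathsf D^*/\mathsf D$ have representatives of norms $0,1,6,6$, so $\phi$ vanishes on three of them.

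\emph{We conclude that a modular background with $\varrho>\frac34$ is a double Lorentz transform of $\Lambda$, and then has $\varrho=1$. The constant $\frac34$ cannot be lowered.}

\subsection{Counting states on a mass shell}

To go further we need to count at a fixed level. Let $D=s+2\geq4$ and consider
\be
A=\{x=(a,b,y)\in\Z\oplus\Z\oplus\Z^s\},\qquad q(x)=Q(y)-ab ,
\ee
where $Q$ is a positive definite quadratic form with integer values. When $s=2$ we take $Q=y_1^2+y_2^2$. Write $e(z)=e^{2\pi iz}$, and for $m\in\Z$ put
\be\label{beta}
\beta_c(m)=c^{-s}\sum_{\substack{u\bmod c\\(u,c)=1}}\ \sum_{y\bmod c}e\Big(\frac{u(Q(y)+m)}{c}\Big),\qquad \Sg(m)=\sum_{c\geq1}\frac{\beta_c(m)}{c}.
\ee
Let $F$ be a Schwartz function, and let $\vartheta$ be smooth and homogeneous of degree zero on $\R^D\setminus0$. Then for real $R\geq1$, uniformly in $m$,
\be\label{count}
R^{2-D}\!\!\sum_{\substack{x\in A\setminus0\\q(x)=-m}}\!\!\vartheta(x)F(x/R)=\Sg(m)\int\rd^Dp\;\delta\Big(q(p)+\frac m{R^2}\Big)\vartheta(p)F(p)+O(R^{-\kappa}).
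\ee
Here $\rd^Dp=\rd a\,\rd b\,\rd^sy$. The exponent is $\kappa=D/2-2$ for $D\geq5$, and any $\kappa\in(0,\frac12)$ for $D=4$. Asymptotic formulas of this kind are classical; see Heath-Brown \cite{HB} and the refinement \cite{DKMV}. We need uniformity in $m$, the factor $\vartheta$, and Schwartz weights on the massive shells in four dimensions, so we give a proof in the Appendix.

The following properties of $\Sg$ are also derived there. Throughout, $\ell$ denotes a prime. The local factor
\be
\sigma_\ell(m)=\sum_{k\geq0}\ell^{-k}\beta_{\ell^k}(m)
\ee
extends continuously to $m\in\Z_\ell$ and is at least $1-1/\ell$. It does not change when $m$ is multiplied by the square of an $\ell$-adic unit. For $D\geq5$ the series for $\Sg$ converges absolutely and uniformly in $m$, and $\Sg=\prod_\ell\sigma_\ell>0$. For $D=4$ the product formula holds when $m\neq0$. In that dimension $\sigma_2(0)=1$, and
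\be\label{S4}
\Sg(m)=\frac{\sigma_2(m)}{L(2,\chi)}\sum_{d\mid m}\frac{\chi(d)}d\quad(m\neq0),\qquad\Sg(0)=\frac{\pi/4}{L(2,\chi)},
\ee
where $\chi$ is the non-trivial character modulo $4$.

\section{Causality on Modular Space-time}

A causal structure assigns to a field an open set of separations at which it commutes with itself. On a modular cell there is no reason to expect that set to be the exterior of a light cone, so we allow it to be arbitrary. We keep only the symmetry that the background has. This consists of the translations and the \emph{duality group}, the group of double Lorentz transformations that preserve $\Gamma$.

\subsection{Absence of commuting regions}

Let $\Gamma$ be a shift orbifold, possibly $\Lambda$ itself. Let $C$ be a distribution on its cell with values in a finite-dimensional vector space. We assume that its Fourier coefficients $\hat C(P)$ vanish unless $P_+^2\leq0$ and $P_-^2\leq0$, and that its support is invariant under a subgroup of finite index of the duality group. Suppose that the complement $\Omega$ of the support is not empty. We will show that $C=0$.

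The first step is to find a slab inside $\Omega$. For a non-zero null vector $n\in\Gamma_+$ and $v\in\Gamma_+\cap n^\perp$, consider the null rotation
\be
E_vX_+=X_++(n\cdot X_+)\,v-\big(v\cdot X_++\tfrac12v^2\,n\cdot X_+\big)n .
\ee
It preserves $\Gamma$, and $E_vE_{v'}=E_{v+v'}$. So $\Omega$ is invariant under $E_v$ for all $v$ in a sublattice of finite index. Each hyperplane $n\cdot X_+=2\pi t$ is preserved, and modulo the periods $2\pi(\Gamma_+\cap n^\perp)$ it is a compact torus. A non-trivial character of this torus is given by a non-zero homomorphism $\lambda:\Gamma_+\cap n^\perp\to\Z$. On the displacement $(E_vX_+-X_+)/2\pi$ it takes the value
\be
t\,\lambda(v)-\lambda(n)\Big(\frac{v\cdot X_+}{2\pi}+\frac t2v^2\Big).
\ee
Let $t$ be irrational. This polynomial in $v$ then has an irrational quadratic coefficient if $\lambda(n)\neq0$, and an irrational linear coefficient if $\lambda(n)=0$. Weyl's theorem \cite{Weyl} states that a polynomial with an irrational non-constant coefficient is equidistributed modulo one. Hence every orbit in the torus is dense.

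The same holds independently in the other chirality. Fix non-zero null vectors $n_\pm\in\Gamma_\pm$, and pick a point of $\Omega$ at which both $n_\pm\cdot X_\pm/2\pi$ are irrational. Every orbit in the product of the two hyperplanes through this point meets $\Omega$, so the whole product lies in $\Omega$. By compactness there are open intervals $I_\pm$ such that
\be\label{slab}
\{X: n_+\cdot X_+\in I_+,\ n_-\cdot X_-\in I_-\}\subset\Omega .
\ee

The second step uses the spectrum. Take $P\in\Gamma$ with $P_\pm\neq0$, and choose $n_\pm$ with $P_\pm\cdot n_\pm\neq0$. Average $C$ over translations along $n_+^\perp\oplus n_-^\perp$, weighted by the conjugate of the mode $P$. This keeps exactly the momenta of the form $(P_++k_+n_+,P_-+k_-n_-)$. The result is
\be
e^{i(P_+\cdot X_++P_-\cdot X_-)}\;c(n_+\cdot X_+,n_-\cdot X_-),
\ee
where $c$ is periodic in each variable and, by (\ref{slab}), vanishes on $I_+\times I_-$. Now $(P_\pm+k_\pm n_\pm)^2=P_\pm^2+2k_\pm P_\pm\cdot n_\pm$, so each frequency $k_\pm$ is confined to a half-line. A periodic distribution with frequencies in a half-line is the boundary value of a holomorphic function, and it is zero if it vanishes on an interval. Applying this in each variable in turn gives $c=0$, and so $\hat C(P)=0$.

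If $P=(P_+,0)$ with $P_+\neq0$, we repeat the argument. The coefficients with $k_-\neq0$ have just been shown to vanish, so the frequencies again lie in half-lines. The case $P_+=0$, $P_-\neq0$ is the same. Thus $C$ is constant, and since it vanishes on $\Omega$ it is zero.

Now let $\Phi^\alpha$ be a quantum field on the cell with finitely many components. We assume that it is covariant under translations and under a subgroup of finite index of the duality group, and that the vacuum is invariant. We also assume the spectrum condition: all momenta in the Hilbert space satisfy $P_\pm^2\leq0$, and $P$ and $-P$ both occur only for $P=0$. Then
\be
C^{\alpha\beta}(X)=\langle0|[\Phi^\alpha(X),\Phi^{\beta\dagger}(0)]|0\rangle
\ee
satisfies our hypotheses. For $P\neq0$ at most one of the two orderings contributes to $\hat C^{\alpha\alpha}(P)$. Up to sign, its contribution is the squared norm of a momentum component of $\Phi^{\alpha\dagger}|0\rangle$ or of $\Phi^\alpha|0\rangle$.

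\emph{We conclude that if the commutator of such a field vanishes on any non-empty open set of separations, then the field creates no state of non-zero momentum from the vacuum.} No field equation was used, and the proof applies equally to anticommutators. Covariance is needed, as is shown by a chiral current depending only on $n_+\cdot X_+$.

\subsection{Causality at short distances}

Although causality is never exact, it is a good approximation in small regions of the cell. For $N\geq1$ put
\be
W_N(X)=\sum_{\substack{p\in\II_{1,25}\\p^2=2-2N,\ p^0>0}}e^{ip\cdot X}.
\ee
The free field of positive energy at level $(N_+,N_-)$ on $\Lambda$ has the two-point function $W_{N_+}(X_+)W_{N_-}(X_-)$, where we suppress polarizations.

We apply (\ref{count}) to $\II_{1,25}=\II_{1,1}\oplus E_8^3$, with $q=p^2/2$, $m=N-1$ and $\kappa=11$. We take $\vartheta$ equal to $1$ on the forward cone and $0$ on the backward cone. The transverse lattice is unimodular, so (\ref{gauss}) gives $|\beta_c|\leq c^{-11}$ and $|\Sg-1|<10^{-3}$. Scale compactly supported test functions to size $\xi=1/R$ by $f_\xi(X)=\xi^{-14}f(X/\xi)$. Then, uniformly in $N$,
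\be\label{short}
W_N(f_\xi,g_\xi)=\Sg(N-1)\,W^{\rm Mink}(f,g)+O(\xi^{11}),
\ee
where $W^{\rm Mink}$ is the Minkowski two-point function with squared mass $2(N-1)\xi^2$. This function is bounded uniformly in the mass. It is symmetric in $f$ and $g$ when their supports are space-like separated.

Now smear the doubled field with products $f_{+,\xi}\otimes f_{-,\xi}$ and $g_{+,\xi}\otimes g_{-,\xi}$. The main terms of (\ref{short}) cancel in the commutator when $f_+$ is space-like to $g_+$ and $f_-$ is space-like to $g_-$. \emph{At such separations the commutator is $O(\xi^{11})$, uniformly over all levels $N_\pm\geq1$, in a normalization in which the two-point function at a fixed level is of order one.}

\section{Extensification on Shell}

An ordinary background $B$ is $\R^{1,D-1}\times T^{k}$, with $k=26-D$ and a Narain lattice $\Gamma_c\subset\R^k\oplus\R^k$. Its physical momenta are $P_\pm=(p,K_\pm)$, with $K\in\Gamma_c$ and
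\be\label{mass}
-p^2=M^2,\qquad M^2=K_+^2+2N_+-2=K_-^2+2N_--2 .
\ee
At each level $N$ we compare two measures on momentum space. For a modular background, $\nu^N_\Gamma$ gives unit weight to each physical momentum. For an ordinary background, $\nu_B^N$ is the sum of the invariant measures $\delta(p^2+M^2)\,\rd^Dp$ over the $K$ that satisfy (\ref{mass}). These are the measures that enter the respective two-point functions. We take $D\geq3$, since for $D\leq2$ the massless measure is not locally finite.

We say that $\Gamma_j\to B$ \emph{on shell} if there are constants $c_j>0$ such that
\be\label{def}
c_j\,\nu^N_{\Gamma_j}\to\nu_B^N\qquad\text{for every level }N,
\ee
on continuous functions of compact support. We allow a single constant $c_j$ for all levels, because they are components of a single string field.

No sequence of double Lorentz transforms of $\Lambda$ has such a limit. Indeed, the massless shell of $B$ at $K=0$ contains two momenta with $p\cdot p'\notin\Z$. They would be limits of momenta $P,P'$ in the transformed lattices, for which $P_+\cdot P'_+$ is always an integer. The lattice itself must therefore change.

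\subsection{Squashing the cell}

Embed $A$ in $\R^{1,D-1}$ by $p^0+p^1=a$, $p^0-p^1=b$ and $p^\perp=y$, so that $q(p)=p^2$ and $Q(y)=|y|^2$. For $R>0$ define
\be\label{squash}
\Gamma_R=\Big\{\big((p+w,K_+),(p-w,K_-)\big):\ p\in\tfrac1RA,\ \ w\in\tfrac R2A^*,\ \ K\in\Gamma_c\Big\}.
\ee
In the large directions $\eta=2(p\cdot w'+p'\cdot w)$, so $\Gamma_R$ is even and self-dual. This is the volume-preserving squashing of \cite{FLM}, applied to an even lattice. Off shell it has the expected limit for every $D$ and along every sequence $R\to\infty$.

Assume for now that $\Gamma_c\subset\Q^{2k}$. Then all $M^2$ are rational, and $\Gamma_R$ is a shift orbifold when $R$ is an integer. Our main result is that \emph{for real numbers $R_j\to\infty$, the backgrounds $\Gamma_{R_j}$ converge to $B$ on shell if and only if}
\be\label{criterion}
\boxed{\ \begin{array}{rl}
\text{(i)}&D\geq4,\\[3pt]
\text{(ii)}&\text{for every integer }n\geq1,\ R_j^2\in n\Z\text{ for all large }j,\\[3pt]
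\text{(iii)}&\text{if }D=4,\ \displaystyle\sum_{d\mid R_j^2}\frac{\chi(d)}{d}\to\frac\pi4 .
\end{array}\ }
\ee

In proving this we may set $w=0$, since momenta with $w\neq0$ leave every compact set. A compact set involves only finitely many $K$, so we may also treat one shell at a time. On the shell of mass $M$ we have $p=x/R$, with $q(x)=-M^2R^2$. We assume $D\geq4$ in this subsection and exclude $D=3$ in the next.

Suppose that (ii) holds. For fixed $M^2$ the number $m_j=M^2R_j^2$ is eventually an integer, and it tends to zero in every $\Z_\ell$. For $D\geq5$ we have $\beta_c(m_j)=\beta_c(0)$ as soon as $c\mid m_j$. Uniform convergence of the series then gives $\Sg(m_j)\to\Sg(0)$.

For $D=4$ and $M^2\neq0$, compare the sums of $\chi(d)/d$ over the divisors of $m_j$ and over those of $R_j^2$. Their Euler factors differ only at the finitely many primes occurring in $M^2$, and at these primes both tend to $(1-\chi(\ell)/\ell)^{-1}$. Also $\sigma_2(m_j)\to1$. By (\ref{S4}), $\Sg(m_j)\to\Sg(0)$ if and only if (iii) holds. The counting formula (\ref{count}) now shows that the conditions are sufficient, with
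\be
c_j=R_j^{2-D}/\Sg(0).
\ee

Conversely, suppose that (\ref{def}) holds. We use only the shells with $K=0$ and $M^2=2t$, $t=0,1,2,\dots$. The massless shell forces $c_jR_j^{D-2}\Sg(0)\to1$. The shell $t=1$ cannot be empty, so $n_j=2R_j^2$ is eventually an integer. The massive shells then give
\be\label{tn}
\Sg(tn_j)\to\Sg(0)>0\qquad(t\geq1).
\ee
If (ii) fails, there are a prime $\ell$ and a subsequence on which the $\ell$-adic valuation of $n_j$ is a constant $v$. Passing to a further subsequence, $n_j$ is a fixed integer $n_0$ times the square of an $\ell$-adic unit. Multiplication by $\ell^{2i}$ changes only the local factor at $\ell$, so
\be
\frac{\Sg(t\ell^{2i}n_j)}{\Sg(tn_j)}=\frac{\sigma_\ell(t\ell^{2i}n_0)}{\sigma_\ell(tn_0)} .
\ee
The right side does not depend on $j$, and by (\ref{tn}) it equals $1$. Letting $i\to\infty$ gives $\sigma_\ell(tn_0)=\sigma_\ell(0)$ for all $t\geq1$. By continuity, $\sigma_\ell$ is constant on $\ell^v\Z_\ell$.

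This is impossible. In terms of the Gauss sum $G(u;c)=\sum_{y\bmod c}e(uy^2/c)$, we have the absolutely convergent Fourier series
\be
\sigma_\ell(\ell^vt)=\sum_{i\geq0}\ \sum_{\substack{u\bmod\ell^i\\(u,\ell^i)=1}}\ell^{-i(s+1)}\,G(u;\ell^i)^s\,e\big(ut/\ell^{i-v}\big)
\ee
on $\Z_\ell$. The character $e(t/\ell^3)$ comes from the terms with $i=v+3$ and $u\equiv1\bmod\ell^3$. Every such $u$ is the square of a unit, also when $\ell=2$. These terms therefore all contain the same Gauss sum $G(1;\ell^{v+3})$, which is not zero, and $\sigma_\ell(\ell^vt)$ is not constant. This proves (ii). Given (ii), we saw above that (\ref{tn}) implies (iii).

The sequence $R_j=j!$ satisfies the criterion in every dimension $D\geq4$. Only (iii) needs checking. If $v_\ell$ is the valuation of $(j!)^2$, the sum equals
\be
\prod_{\ell\leq j}\frac{1-(\chi(\ell)/\ell)^{v_\ell+1}}{1-\chi(\ell)/\ell}.
\ee
The product of the numerators tends to $1$ by dominated convergence. The rest tends to $L(1,\chi)=\pi/4$, by Mertens' theorem that this Euler product converges at $1$. Condition (iii) does not follow from (ii): it can be violated by multiplying $j!$ by enough primes congruent to $1$ modulo $4$.

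\subsection{Three large dimensions}

For $D=3$ the massless states outnumber the massive ones, however $R$ is chosen. The null vectors $(a,b,y)=g(u^2,v^2,uv)$, with $g,u,v\geq1$ and $(u,v)=1$, are distinct. The number of them with $a,b\leq R$ is $\gtrsim\sum_{g\leq R}R/g\gtrsim R\log R$. Convergence would therefore require
\be\label{cj}
c_j\lesssim\frac1{R_j\log R_j}.
\ee

As before, $n=2R^2$ must be an integer. Consider the shells $M^2=2$ and $M^2=4$, which are $ab=y^2+m$ with $m=n$ and $m=2n$. Fix a large $C$ and count solutions with $|a|,|b|,|y|\leq CR$. For these $|a|\geq2R/C$, so each class of $y$ modulo $a$ contributes a bounded number of points. The count is thus $\lesssim\sum_{a\leq CR}r_m(a)$, where the multiplicative function $r_m(a)$ is the number of roots of $y^2+m$ modulo $a$.

Let $\psi_m(\ell)$ be the Legendre symbol $(-m/\ell)$, set to zero when $\ell\mid2n$. For $\ell\nmid2n$ we have $r_m(\ell^i)=1+\psi_m(\ell)$, and for every $\ell$ we have $r_m(\ell^i)\leq4\ell^{\lfloor i/2\rfloor}$. A multiplicative function with $0\leq f(\ell^i)\leq2$ satisfies
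\be
\sum_{a\leq Y}f(a)\lesssim Y\exp\sum_{\ell\leq Y}\frac{f(\ell)-1}{\ell},
\ee
with an absolute constant \cite[Theorem 01]{HT}. Apply this to the part of $a$ that is coprime to $2n$, and sum over the remaining part. We get
\be
\sum_{a\leq CR}r_m(a)\lesssim R\,e^{U_m}\prod_{\ell\mid2n}\Big(1+\frac{O(1)}{\ell}\Big),\qquad U_m=\max_{Y\leq CR}\ \sum_{\ell\leq Y}\frac{\psi_m(\ell)}\ell .
\ee
The product is at most a power of $\log\log R$.

For odd $\ell$ we have $\psi_n(\ell)+\psi_{2n}(\ell)\leq1+(2/\ell)$, and the partial sums of $(2/\ell)\,\ell^{-1}$ are bounded. Use this up to the smaller of the two maximizing values of $Y$, and use $\psi\leq1$ beyond it. This gives $U_n+U_{2n}\leq\log\log R+O(1)$. For each $R$, one of the two shells therefore has at most $R(\log R)^{1/2}(\log\log R)^{O(1)}$ points in our region. By (\ref{cj}) their total weight tends to zero, whereas $\nu_B$ gives both shells positive weight. This completes the proof of (\ref{criterion}).

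The proof used only three facts about the internal torus: the squared masses are rational, they form a discrete set, and they include the tower $M^2=2t$. The criterion therefore holds unchanged, shell by shell, if $T^k$ is replaced by any unitary rational conformal field theory of central charge $26-D$.

\subsection{Recovering the usual backgrounds}

Now let $D\geq4$ and let $\Gamma_c$ be any Narain lattice. We can write $\Gamma_c=g\Gamma_c^0$, with $g\in O(k,k;\R)$ and $\Gamma_c^0=\{(p+w,p-w):p\in\Z^k,\ w\in\frac12\Z^k\}$. The element $g$ is a product of reflections. Approximating the reflection vectors by rational ones gives $g_j\in O(k,k;\Q)$ with $g_j\to g$. Level matching is preserved by $g_j$ and $g$, so the shells of $g_j\Gamma_c^0$ correspond to those of $\Gamma_c$, and their masses satisfy $M_j^2\to M^2$.

Enumerate the shells. By the criterion we can choose a factorial $R_j\geq j$ such that, on the first $j$ shells, $M_j^2R_j^2$ is an integer and $|\Sg(M_j^2R_j^2)-\Sg(0)|<1/j$. Let $\Gamma_j$ be the lattice (\ref{squash}) built from $R_j$ and $g_j\Gamma_c^0$. The error in (\ref{count}) is uniform in the mass. The integral there is continuous in the mass, as one sees by using polar coordinates for the spatial momentum. Hence $\Gamma_j\to B$ on shell.

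The fields converge as well. Consider a shell with $M^2>0$, or a massless shell with $N\neq(0,0)$, such as that of the graviton. By (\ref{mass}), $M_j^2\geq0$ for large $j$. Choosing $\vartheta$ as in Section 3.2, we find that the normalized two-point function of the modes with $w=0$ converges to that of a free field in $\R^{1,D-1}$. At space-like separation the main term of the commutator vanishes, so the commutator is $O(R_j^{-\kappa})$.

It remains to consider interactions. Up to normalization and cocycle signs, a sphere amplitude is the same meromorphic function of momenta and polarizations in every flat background. What has to be shown is that its arguments can be approximated in $\Gamma_j$, with all mass-shell conditions and momentum conservation satisfied exactly.

Let $p_1,\dots,p_n$, with $n\geq4$, be non-zero on-shell momenta that sum to zero and are not all proportional. Suppose first that the squared masses $\mu_i=-p_i^2$ are rational. After a generic rational Lorentz transformation, all $a_i$ are non-zero and the $y_i/a_i$ are not all equal. Eliminating the $b_i$, momentum conservation reads
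\be\label{kin}
\sum_ia_i=0,\qquad\sum_iy_i=0,\qquad\sum_i\frac{|y_i|^2}{a_i}=-\sum_i\frac{\mu_i}{a_i}.
\ee
On the subspace $\sum y_i=0$, the left side of the last equation is a quadratic form of rank $(n-2)(D-2)\geq4$. Its gradient does not vanish at our point. Real solutions therefore persist under small changes of the $a_i$ and $\mu_i$. Move the $a_i$ to nearby rationals with sum zero, chosen so that the right side is non-zero unless all $\mu_i$ vanish.

Unless $n=D=4$ and all $\mu_i$ vanish, the homogenized equation is an indefinite rational form of rank at least five. By Meyer's theorem \cite{Serre} such a form has a non-singular rational zero. Projection from that zero shows that rational solutions are dense among the non-singular real ones. In the remaining case, approximate two non-proportional momenta $p_1,p_2$ by rational null vectors. Then $p_3$ ranges over a smooth quadric that contains the rational point $-p_1$, and rational solutions are again dense.

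Every rational vector lies in $A/R$ for all large factorials $R$. For general $\Gamma_c$, fix a countable dense set of configurations. At step $j$ we adjust the first $j$ of them to the masses of $g_j\Gamma_c^0$, where this is possible, and approximate them rationally to within $1/j$. Each configuration can be so adjusted for all large $j$, by a change that tends to zero. We then enlarge $R_j$ so that the approximations lie in $\Gamma_j$.

\emph{We conclude that every toroidal compactification with $D\geq4$ is an on-shell limit of shift orbifolds of the metastring. Along the same sequence the free fields described above converge to causal fields. The tree amplitudes with four or more legs converge at all non-collinear configurations of non-zero momenta away from their poles.}

\section{Conclusion}

Imposing the Virasoro constraints strengthens the picture of \cite{FLM} in some respects and corrects it in others. The metastring lattice is separated from every other modular background by a gap of one quarter in the fraction of physical momenta. The usual compactifications are recovered together with their physical states. However, the limit runs through orbifolds of the metastring, it depends on the arithmetic of $R$, and for the squashing (\ref{squash}) it exists only with four or more large dimensions. Conditions (ii) and (iii) fix the relative weights of the different mass shells. The approximate causality of a single shell needs only that $M^2R^2$ be an integer.

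Several of these features have precedents. The sensitivity of a free field on a Lorentzian torus to the rationality of its shape was observed in two dimensions by Yurtsever \cite{Yurt}. Violations of microcausality were found for free fields in discrete light-cone quantization \cite{HKS} and in a model with integer momenta \cite{Gudder}. The result of Section 3.1 differs in allowing interactions and in excluding commuting regions of every shape. Its first step is an elementary instance of the rigidity of invariant subsets of tori \cite{GS}. Its second step is in the spirit of the theorem on the global nature of local commutativity \cite{SW}. A different way of obtaining large dimensions from a fully compact string, by means of irrational slices, has been proposed by Boyle and Mygdalas \cite{BM}.

There are questions that we have not settled. We have worked with the periodic fields of \cite{FLM}, and our arguments do not cover the quasi-periodic wave functions of \cite{QSM} or the continuous momenta of \cite{Meta}. We have ruled out local commutativity, which leaves open generalizations of causality that are not statements about commutators. We do not know whether $D=3$ can be reached by a sequence other than (\ref{squash}), nor whether the exponent $11$ is optimal. Finally, we have said nothing about loop amplitudes, or about the unitarity that is also conjectured in \cite{FLM}.

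\appendix
\numberwithin{equation}{section}
\section{Appendix: Lattice points on a mass shell}

We prove (\ref{count}) by solving for one light-cone component and applying Poisson summation to the transverse ones. This is a standard way of treating divisor sums of quadratic polynomials; compare \cite{Hooley}. The classical facts about Gauss, Ramanujan and Kloosterman sums that we use can be found in \cite{IK}. We write $\tau$ for the divisor function.

\subsection{Exponential sums}

For $h\in\Z^s$ let
\be
S(h;a)=\sum_{\substack{y\bmod a\\Q(y)+m\equiv0}}e(h\cdot y/a).
\ee
Let $\Delta$ be the determinant of the Hessian of $Q$. For $(u,c)=1$, taking the squared modulus gives
\be\label{gauss}
\Big|\sum_{y\bmod c}e\Big(\frac{uQ(y)+h\cdot y}c\Big)\Big|\leq\Delta^{1/2}c^{s/2},\qquad\text{so}\qquad|\beta_c|\leq\Delta^{1/2}c^{1-s/2}.
\ee
Detect the congruence in $S(h;a)$ by additive characters, labelled by reduced fractions $u/c$ with $c\mid a$. The sum over $y$ vanishes unless $d=a/c$ divides $h$. Hence
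\be\label{Sha}
S(0;a)=a^{s-1}\sum_{c\mid a}\beta_c,\qquad|S(h;a)|\lesssim a^{s/2}\sum_{d\mid h}d^{s/2-1}\quad(h\neq0).
\ee
The first formula shows that $\beta_c$ is multiplicative in $c$, and that
\be
\sigma_\ell=(1-1/\ell)\sum_{i\geq0}\ell^{-is}S(0;\ell^i).
\ee
Together with (\ref{gauss}) this gives the properties of $\sigma_\ell$ stated in Section 2.2, and those of $\Sg$ for $s\geq3$.

For $s=2$ we use that $G(u;c)^2$ equals $\chi(c)c$ for odd $c$, zero for $c\equiv2\bmod4$, and $2i\chi(u)c$ for $4\mid c$. In terms of the Ramanujan sum $\mathsf c_c(m)=\sum_{d\mid(c,m)}d\,\mu(c/d)$,
\be
\beta_c(m)=\frac{\chi(c)\,\mathsf c_c(m)}c\quad(c\text{ odd}),\qquad\beta_c(m)=\frac{\mathsf c_c(m+\frac c4)-\mathsf c_c(m-\frac c4)}c\quad(4\mid c).
\ee
For $m\neq0$ it follows that $|\beta_c|\leq2(c,4m)/c$, so that $\sum_{c>Y}|\beta_c|/c\lesssim\tau(4|m|)/Y$. For $m=0$ the even $c$ drop out, and $\beta_c(0)=\sum_{dd'=c}\mu(d)\chi(d)\chi(d')/d$. The partial sums of $\chi$ are bounded, so $|\sum_{c>Y}\beta_c(0)/c|\lesssim\log(2+Y)/Y$. Summing the series gives (\ref{S4}).

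We now claim that for $T\geq1$, $|m|\lesssim T^2$, $h\neq0$ and $0<z\lesssim1$,
\be\label{two}
\Big|\sum_{c>Tz}\frac{\beta_c}c\Big|\lesssim z^{-s}T^{-\kappa},\qquad\sum_{a\lesssim T}|S(h;a)|\lesssim|h|^sT^{s-\kappa}.
\ee
For $s\geq3$ both follow from (\ref{gauss}) and (\ref{Sha}). For $s=2$ the first follows from the tail estimates just obtained.

For the second estimate with $s=2$, let $\ell\nmid2|h|^2$. Completing the square shows that $S(h;\ell)$ is $\chi(\ell)$ times a Kloosterman sum with arguments $m$ and $-|h|^2/4$ modulo $\ell$. The second argument is non-zero, so Weil's bound gives $|S(h;\ell)|\leq2\sqrt\ell$. Write $a=a_1a_2$, where $a_1$ is the product of the primes of this kind that divide $a$ exactly once. The sum $S(h;a)$ factors over prime powers, with $h$ multiplied by units. Using the trivial bound $S(0;a_2)\leq2a_2\tau(a_2)$ for the second factor, we find
\be
\sum_{a\lesssim T}|S(h;a)|\lesssim T^\epsilon\sum_{a_1a_2\lesssim T}a_1^{1/2}a_2\lesssim T^{3/2+\epsilon}\sum_{a_2\lesssim T}a_2^{-1/2}.
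\ee
Each $a_2$ is a square-full number times a divisor of $2|h|^2$. The last sum is therefore $\lesssim\tau(2|h|^2)\log(2T)$, and (\ref{two}) follows.

\subsection{Summation over the shell}

Let $\Psi$ be smooth and supported in a fixed compact subset of $\{a>0\}$. We first show that
\be\label{one}
\sum_{q(x)=-m}\Psi(x/T)=T^s\,\Sg(m)\int\rd^Dp\;\delta\Big(q(p)+\frac m{T^2}\Big)\Psi(p)+O(T^{s-\kappa}),
\ee
with a constant controlled by finitely many derivatives of $\Psi$. The sum and the integral vanish unless $|m|\lesssim T^2$, so we assume this. Put
\be
V(\alpha,y)=\Psi\Big(\alpha,\frac{Q(y)+m/T^2}\alpha,y\Big),
\ee
and let $\hat V$ be its Fourier transform in $y$. A point of the shell is determined by $(a,y)$, subject to $a\mid Q(y)+m$. By Poisson summation in $y$, the left side of (\ref{one}) is
\be
\sum_{a\geq1}\ \sum_{h\in\Z^s}\Big(\frac Ta\Big)^s\,\hat V\Big(\frac aT,\frac{Th}a\Big)\,S(h;a).
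\ee
Here $a$ is of order $T$ and $\hat V$ decays rapidly in $h$. By (\ref{two}), the terms with $h\neq0$ contribute $O(T^{s-\kappa})$.

For $h=0$ put $Z(\alpha)=\hat V(\alpha,0)/\alpha$, so that $\int Z$ is the integral in (\ref{one}). Let
\be
\mathcal E(z)=z\sum_{i\geq1}Z(iz)-\int Z .
\ee
This function is constant for large $z$. By Poisson summation, it and its derivative vanish to infinite order at $z=0$. Using (\ref{Sha}), the term $h=0$ equals
\be
T^s\sum_{c\geq1}\frac{\beta_c}c\Big(\int Z+\mathcal E(c/T)\Big)=T^s\,\Sg(m)\int Z+T^s\int_0^\infty\rd z\;\mathcal E'(z)\sum_{c>Tz}\frac{\beta_c}c .
\ee
The last term is $O(T^{s-\kappa})$ by (\ref{two}). This proves (\ref{one}).

It remains to remove the restriction on the support. Let $\langle\cdot,\cdot\rangle$ be the bilinear form with $\langle y,y\rangle=2Q(y)$. The pair $(A,q)$ is invariant under $x\to-x$, under $a\leftrightarrow b$, and under the null rotations
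\be
(a,b,y)\mapsto\big(a+\langle v,y\rangle+Q(v)b,\ b,\ y+bv\big),\qquad v\in\Z^s .
\ee
The images of the coordinate $a$ under these maps span the dual space. So there are finitely many automorphisms $\gamma$ for which the half-spaces $\{a\circ\gamma>0\}$ cover $\R^D\setminus0$. Choose a smooth partition of unity
\be
1=\omega_0(x)+\sum_{T=1,2,4,\dots}\ \sum_\gamma\omega_\gamma(x/T),
\ee
where $\omega_0$ has compact support and $\omega_\gamma$ has compact support in $\{a\circ\gamma>0\}$. Apply (\ref{one}), transported by $\gamma$, to $\Psi(p)=\omega_\gamma(p)\vartheta(p)F(Tp/R)$. The derivatives of this function are $O((1+T/R)^{-K})$ for every $K$, so the errors add up to $O(R^{s-\kappa})$. The piece $\omega_0$ contributes $O(1)$ to the sum and to the main term, since it meets only shells with bounded $m$. Adding the main terms and dividing by $R^s$ gives (\ref{count}).

\end{document}
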